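\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{{\bf T}}\newcommand{\C}{{\bf C}}\newcommand{\I}{{\bf I}}
\newcommand{\Q}{{\bf Q}}\newcommand{\K}{{\bf K}}\newcommand{\D}{{\bf D}}
\newcommand{\E}{{\bf E}}\newcommand{\V}{{\bf V}}\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}\newcommand{\M}{{\bf M}}\newcommand{\U}{{\bf U}}
\newcommand{\Ps}{{\bf\Psi}}\newcommand{\bPi}{{\bf\Pi}}\newcommand{\Th}{{\bf\Theta}}
\newcommand{\g}{{\bf g}}\newcommand{\e}{{\bf e}}\newcommand{\p}{{\bf p}}
\newcommand{\bv}{{\bf v}}\newcommand{\one}{{\bf 1}}\newcommand{\zero}{{\bf 0}}
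\newcommand{\bmu}{\boldsymbol\mu}\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bpi}{\boldsymbol\pi}\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\eps}{\varepsilon}\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\sa}{sa}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Yaglom limit for Stochastic Fluid Models\\ with an arbitrary phase generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a stochastic fluid model with finitely many phases to have a Yaglom limit, without assuming irreducibility or stability. In particular, every stable model has one.

For stable models, outside an explicit degenerate case, the conditional law has a complete expansion in total variation in powers of $t^{-1/2}$, and the survival probability is asymptotic to $Ct^{\alpha}e^{s^*t}$. We obtain $s^*$ from Perron roots, and $\alpha$ from non-crossing diagrams on the communicating classes.

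For irreducible models we show that the limit does not depend on the starting level $x$, contrary to a statement of Bean, O'Reilly and Palmowski, and we prove the sharp error bound $O(1/t+x^2/t^2)$ for $x\ge1$.
\end{abstract}

\section{Introduction}

Let $\varphi(t)$ be a continuous-time Markov chain on a finite set $\cS$ of phases. Its generator $\T$ may be reducible. Given real rates $c_j$, the level of the stochastic fluid model (SFM) is $X(t)=x+\int_0^tc_{\varphi(u)}\,du$, and the busy period ends at $\tau=\inf\{t>0:X(t)=0\}$. We write $\cS_1,\cS_2,\cS_0$ for the sets of phases with positive, negative and zero rate, and partition vectors and matrices accordingly. Put $\C=\diag(c_j)$.

Fix $\varphi(0)=i$, and let either $x>0$, or $x=0$ and $i\in\cS_1$. \emph{Throughout, we delete the phases that are not accessible from $i$.} We assume $\cS\ne\cS_2$, which is equivalent to $P(\tau>t)>0$ for all $t$.

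A communicating class is \emph{flat} if it is contained in $\cS_0$, and \emph{mixed} if it meets both $\cS_1$ and $\cS_2$. The \emph{drift} of a closed class is the mean rate under its stationary distribution. The model is \emph{stable} if every closed class has negative drift.

\begin{definition}
Define row vectors of measures by
\[
\p_t(dy)=\big[P(X(t)\in dy,\varphi(t)=j,\tau>t)\big]_{j\in\cS},\qquad \bmu_t=\p_t/P(\tau>t).
\]
A probability measure $\bmu$ on $[0,\infty)\times\cS$ is the \emph{Yaglom limit} if $\bmu_t\to\bmu$ weakly. We write $\|{\bf m}\|_\rho=\sum_j\int e^{\rho y}|m_j|(dy)$, so that $\|\cdot\|=\|\cdot\|_0$ is the total variation norm.
\end{definition}

Bean, O'Reilly and Palmowski \cite{BOP} treated stable models with irreducible $\T$. They expanded the first return matrix $\Ps(s)$ to first order at a singularity $s^*$, to be located for each model, and expressed $\bmu$ through the coefficient of $\sqrt{s-s^*}$. We remove both hypotheses and strengthen the conclusion.
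\begin{itemize}
\item The Yaglom limit exists if and only if the model is stable, or has a flat closed class and no closed class with positive drift (Theorem~\ref{th:iff}).
\item For a stable model, apart from a degenerate case, $P(\tau>t)\sim Ct^\alpha e^{s^*t}$ with explicit $s^*$ and $\alpha$, and $\bmu_t$ has a complete expansion in total variation (Theorem~\ref{th:reg}). All the values $\alpha=-\frac32,-\frac12,0,\frac12,1,\dots$ occur, and the rate $\|\bmu_t-\bmu\|=O(t^{-1/2})$ is optimal. In the degenerate case the limit still exists, but convergence in total variation can fail (Theorem~\ref{th:exc}, Example~\ref{ex:exc}).
\item In the setting of \cite{BOP}, the rate is exactly $1/t$, and the starting state first appears at order $t^{-2}$ (Theorem~\ref{th:irr}). Hence the last corollary of \cite[Section 4]{BOP}, which asserts that $\bmu$ depends on $x$, is false. Such dependence does occur for reducible $\T$. In the irreducible case we also treat levels $x$ of order $t$ and arbitrary initial laws (Theorem~\ref{th:unif}, Corollary~\ref{co:dom}).
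\end{itemize}

Yaglom limits for random walks and L\'evy processes were obtained by Iglehart \cite{Ig} and by Kyprianou and Palmowski \cite{KP}. Conditioned local limit theorems for walks driven by a primitive finite chain are given in \cite{GLL}, and expansions for conditioned random walks in \cite{DTW}. The rate $1/t$ is known for L\'evy-driven queues \cite{PV} and Brownian motion \cite{Oc}. Domains of attraction were studied for Brownian motion in \cite{MPS,LB} and for the M/M/1 queue in \cite{Po}. Foley and McDonald \cite{FM} gave an irreducible chain whose Yaglom limit depends on the starting state.

Reducible absorbed chains were analysed by van Doorn and Pollett \cite{vDP} and by Champagnat and Villemonais \cite{CV}. There the polynomial exponent is an integer, obtained by counting critical classes along a path, as in Rothblum's index theorem \cite{Ro}. In an SFM, one class can accumulate fluid that a later class drains, so \emph{pairs} of classes become critical. Time-dependent transforms for queues with a reducible background chain appear in \cite{MRS}.

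In Section~\ref{sec:tr} we continue the relevant transforms analytically, and in Section~\ref{sec:app} we invert them in total variation. The key results are in Section~\ref{sec:main}, with refinements for irreducible $\T$ in Section~\ref{sec:irr}. A scalar example accompanies the theory, and the examples of Section~\ref{sec:ex} show that the results are sharp.

\section{The transforms and their singularities}\label{sec:tr}

The subscript $\pm$ refers to $\cS_1\cup\cS_2$. Let $\C_1,\C_2$ be the diagonal matrices of the $|c_j|$ on $\cS_1,\cS_2$, let $|\C|=\diag(\C_1,\C_2)$, and define
\[
\Z=(s\I-\T_{00})^{-1},\quad
\Q=|\C|^{-1}(\T_{\pm\pm}-s\I+\T_{\pm0}\Z\T_{0\pm}),\quad
{\bf J}=|\C|^{-1}[\,\I\ \ \T_{\pm0}\Z\,].
\]
For $j\in\cS_1$ and $k\in\cS_2$, let $\Ps(s)_{jk}=E(e^{-s\tau};\tau<\infty,\varphi(\tau)=k\mid X(0)=0,\varphi(0)=j)$. Put
\[
\K=\Q_{11}+\Ps\Q_{21},\qquad \D=\Q_{22}+\Q_{21}\Ps,\qquad
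\E_0(dy)=e^{\K y}[\,\I\ \ \Ps\,]{\bf J}\,dy,
\]
\[
\bPi=\begin{bmatrix}\Ps\\ \I\\ \Z(\T_{01}\Ps+\T_{02})\end{bmatrix},\quad
{\bf\Xi}=\begin{bmatrix}\E_0\\ \zero\\ \Z(\T_{01}\E_0+[\,\zero\ \zero\ \I\,]\delta_0)\end{bmatrix},\quad
\Th=[\,\zero\ \ \I\,]{\bf J}\delta_0+\Q_{21}\E_0 .
\]
For our starting state, let $\E(s)=\int_0^\infty e^{-st}\p_t\,dt$ and $\g(s)=[E(e^{-s\tau};\tau<\infty,\varphi(\tau)=k)]_{k\in\cS_2}$. Row vectors on $\cS_2$ are extended by zeros when necessary. For $s>0$,
\begin{gather}
\Q_{12}+\Q_{11}\Ps+\Ps\Q_{22}+\Ps\Q_{21}\Ps=\zero,\label{ric}\\
\g(s)=\e_i\bPi e^{\D x},\qquad
\E(s)=\e_i\Big(\delta_x*{\bf\Xi}+\bPi\int_0^xe^{\D(x-u)}(\delta_u*\Th)\,du\Big).\label{res}
\end{gather}
These identities are from \cite{BOT,AR}; see also \cite[Section 2]{BOP}. They extend to reducible $\T$, since for fixed $s>0$ all their terms are continuous in $\T$.

Write $\hat{\bf m}(\zeta)=\int e^{\zeta y}{\bf m}(dy)$. Dynkin's formula gives, for imaginary $\zeta$,
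\begin{equation}\label{dyn}
\hat\E(s,\zeta)(s\I-\T-\zeta\C)=e^{\zeta x}\e_i-\g(s),\qquad
f(s):=\hat\E(s,0)\one=\frac{1-\g(s)\one}{s}.
\end{equation}
The identities \eqref{ric}--\eqref{dyn} persist under analytic continuation in $s$ and $\zeta$.

We write $\sa(\M)$ for the largest real part of an eigenvalue of $\M$. A real matrix is \emph{Metzler} if its off-diagonal entries are nonnegative. It \emph{majorises} $\Y$ if $\Re Y_{jj}\le M_{jj}$ and $|Y_{jk}|\le M_{jk}$ for $j\ne k$. In that case $|e^{\Y y}|\le e^{\M y}$ entrywise for $y\ge0$, and $\sa(\Y)\le\sa(\M)$.

Fix $\Lambda>\max_j|T_{jj}|$ and put $z=1/(s+\Lambda)$. The next lemma is a form of uniformisation, which was applied to busy periods in \cite{BST}. It turns \eqref{ric} into a positive algebraic system, of the kind studied in \cite{BD}.

\begin{lemma}\label{le:ser}
The matrices $\Z$, $\Ps$ and $\M=\Q+(s+\Lambda)|\C|^{-1}$ are power series in $z$ with nonnegative coefficients, the first two without constant term. For real $s>-\Lambda$, the series for $\Ps$ equals the expectation defining $\Ps(s)$, whether finite or not.
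\end{lemma}
\begin{proof}
We have $\Z=\sum_{n\ge0}z^{n+1}(\T_{00}+\Lambda\I)^n$, which also gives the claim for $\M$. Equation \eqref{ric} reads
\[
\Ps_{jk}=\frac{z}{1/c_j+1/|c_k|}\,[\M_{12}+\M_{11}\Ps+\Ps\M_{22}+\Ps\M_{21}\Ps]_{jk}.
\]
For small $|z|$ the right side is a contraction on the matrices with entries of modulus at most one. Iteration from $\zero$ gives a series with nonnegative coefficients, equal to $\Ps(s)$ for large $s$. Finally, $z^n$ is the transform of $t^{n-1}e^{-\Lambda t}/(n-1)!$, so the last claim follows from uniqueness of Laplace transforms and Tonelli's theorem.
\end{proof}

For classes $A,B$, write $A\preceq B$ if $B$ is accessible from $A$, and $A\prec B$ if also $A\ne B$. The $(A,B)$ blocks of $\Z,\Q,\Ps,\K,\D$ vanish unless $A\preceq B$. The diagonal blocks, denoted by $\Ps_A,\K_A,\D_A$ and so on, are the matrices of the model killed on leaving $A$.

Let $\kappa_A(\theta)=\sa(\T_A+\theta\C_A)$. This function is analytic and convex, and $\kappa_A''>0$ unless the rates are constant on $A$. For a closed class, $\kappa_A(0)=0$ and $\kappa_A'(0)$ is the drift \cite[Chapter XI]{APQ}. For the other classes, $\kappa_A(0)<0$. If $A$ is flat then $\kappa_A$ is constant. If $A$ is mixed then $\kappa_A$ tends to $+\infty$ at both ends. Otherwise $\kappa_A$ is strictly monotone. Define
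\[
\sigma_A=\inf_\theta\kappa_A(\theta),\qquad
\{\theta:\kappa_A(\theta)<s\}=(\theta_A^-(s),\theta_A^+(s))\quad\text{for }s>\sigma_A,
\]
and extend $\theta_A^\pm$ to $s=\sigma_A$ by continuity. Thus $\theta_A^+=\infty$ if $A$ misses $\cS_1$, and $\theta_A^-=-\infty$ if $A$ misses $\cS_2$. By strict monotonicity of the Perron root,
\begin{equation}\label{zero}
\sa(\T_{A\cap\cS_0})<\kappa_A(\theta)\quad\text{for all $\theta$, if $A$ is not flat.}
\end{equation}

The proof of the next lemma uses the exponential change of measure, as in \cite{As}, and removes the Perron direction, as in the shift technique of \cite{GIM}.

\begin{lemma}\label{le:one}
(a) Let $s>\sigma_A$, or $s=\sigma_A$ with $A$ mixed. Whenever they are nonempty, $\K_A(s)$ and $\D_A(s)$ are finite irreducible Metzler matrices, with Perron roots $-\theta_A^+(s)$ and $\theta_A^-(s)$.

(b) Let $A$ be mixed and let $\gamma$ minimise $\kappa_A$. Then $\Ps_A$ is a convergent power series in $\sqrt{s-\sigma_A}$, beginning $\Ps_A(\sigma_A)-{\bf B}\sqrt{s-\sigma_A}$, where
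\begin{equation}\label{B}
{\bf B}=\sqrt{\kappa_A''(\gamma)/2}\;\frac{{\bf k}\,\bpi}{(\bl_1\C_1{\bf k})(\bpi\bv_2)} .
\end{equation}
Here $\bl,\bv$ are the left and right Perron vectors of $\T_A+\gamma\C_A$ with $\bl\bv=1$, ${\bf k}$ is a right Perron vector of $\K_A(\sigma_A)$, and $\bpi$ is a left Perron vector of $\D_A(\sigma_A)$.
\end{lemma}
\begin{proof}
We omit the subscript $A$. Let $\bl,\bv$ be the Perron vectors of $\T+\theta\C$ and let $s=\kappa(\theta)$. By \eqref{zero} we may eliminate the phases in $\cS_0$, which gives
\begin{equation}\label{eig}
\Q_{11}\bv_1+\Q_{12}\bv_2=-\theta\bv_1,\qquad \Q_{21}\bv_1+\Q_{22}\bv_2=\theta\bv_2 .
\end{equation}
Since $\Q$ is irreducible, this proves (a) when $A$ is not mixed.

Let $A$ be mixed, and change measure with the martingale $e^{\theta X(t)-st}v_{\varphi(t)}$. The new model has drift $\kappa'(\theta)$ and first return probabilities $\Ps(s)_{jk}v_k/v_j$. Hence $\Ps(s)$ is finite. If $\theta\le\gamma$ the return is certain, so $\Ps\bv_2=\bv_1$ and $\D\bv_2=\theta\bv_2$.

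Transposing \eqref{ric} shows that $\C_2^{-1}\Ps^{\sf T}\C_1$ is the series of Lemma~\ref{le:ser} for the pair $(\T^{\sf T},-\C)$. A diagonal similarity makes $\T^{\sf T}$ a subgenerator. The same argument therefore gives $\bl_1\C_1\Ps=\bl_2\C_2$ and $\bl_1\C_1\K=-\theta\bl_1\C_1$ for $\theta\ge\gamma$. All entries of $\Ps$ are positive and $\Q$ is irreducible, so $\K$ and $\D$ are irreducible. This proves (a).

By \eqref{eig}, the left side of \eqref{ric} maps the affine space $\{\Y:\Y\bv_2=\bv_1\}$ into the linear space $\{\Y:\Y\bv_2=\zero\}$, analytically in $\theta$. At $\theta=\gamma$ its derivative at the point $\Ps$ is $\Y\mapsto\K\Y+\Y\D$. On that linear space, each eigenvalue of the derivative is the sum of an eigenvalue of $\K$ and a non-Perron eigenvalue of $\D$, and so has negative real part. Moreover, $\Ps(\kappa(\theta))$ is continuous as $\theta\uparrow\gamma$ by monotone convergence. By the implicit function theorem it extends analytically across $\gamma$.

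Differentiating \eqref{ric} in $\theta$ at $\gamma$ gives $\K\Ps'+\Ps'\D=\zero$, so $\Ps'$ is a multiple of ${\bf k}\bpi$. Differentiating $\Ps\bv_2=\bv_1$ once, and $(\T+\theta\C-\kappa\I)\bv=\zero$ twice, gives
\[
\bl_1\C_1\Ps'\bv_2=\bl\C\bv'=\kappa''(\gamma)/2 .
\]
Finally, $\theta^-(s)=\gamma-\sqrt{2/\kappa''(\gamma)}\sqrt{s-\sigma}+\cdots$ is analytic in $\sqrt{s-\sigma}$.
\end{proof}

From now until Theorem~\ref{th:iff}, the model is stable. Define
\begin{equation}\label{sstar}
s^*=\inf\big\{s>\max_A\sigma_A:\ \theta_B^-(s)<\theta_A^+(s)\text{ for all }A\preceq B\big\},
\end{equation}
and put $\eps=s-s^*$ and $w=\sqrt\eps$.

For small $\theta>0$ all $\kappa_A(\theta)$ are negative, so $s^*<0$. Every $A$ leads to a closed class $B$, whence $\theta_A^+(s^*)\ge\theta_B^-(s^*)>0$. If $A$ meets $\cS_1$, it follows that $\kappa_A(\theta_A^+(s^*))=s^*$, so that $A$ is mixed or $\sigma_A<s^*$. Since $\kappa_A(\theta)\ge T_{jj}+\theta c_j$ for $j\in A$, and $\cS\neq\cS_2$, we also have $s^*>-\Lambda$. Fix $\rho>0$ such that
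\[
3\rho\le\min_A\theta_A^+(s^*),\qquad 2\rho\max_j|c_j|<|s^*|.
\]

A class $B$ is \emph{exceptional} if it meets $\cS_2$, misses $\cS_1$, and $\sigma_B=s^*$. The model is \emph{regular} if it has no such class. An exceptional class meets $\cS_0$, because $\sigma_B$ is finite. It is not accessible from $\cS_1$, because $\theta_B^-(s^*)=\infty$. So the model is regular whenever $\cS_0=\varnothing$ or the class of $i$ meets $\cS_1$.

\begin{lemma}\label{le:cont}
(a) The matrices $\Z$ and $\Ps$ are analytic for $|s+\Lambda|>s^*+\Lambda$, are $O(1/|s|)$ at infinity, and are meromorphic in $w$ at $0$. All $\K_A$, and all $\D_B$ with $B$ not exceptional, are analytic in $w$ at $0$.

(b) For some $\delta>0$, $\E$ is analytic in the norm $\|\cdot\|_{2\rho}$ on
$\Omega=\{s:|s+\Lambda|>s^*+\Lambda,\ \Re s>s^*-\delta\}$.
Near $w=0$ we have $\|\E\|_{2\rho}\le C|w|^{-k}\sup_{0\le u\le x}\|e^{\D u}\|$ for some $k$. In a regular model, $\E$ is meromorphic in $w$ at $0$.
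\end{lemma}
\begin{proof}
The matrix $\Z$ is rational and $\sa(\T_{00})\le s^*$. The diagonal blocks of $\Ps,\K,\D$ are covered by Lemmas~\ref{le:ser} and~\ref{le:one}. For $A\prec B$, the $(A,B)$ block of \eqref{ric} is
\begin{equation}\label{syl}
\K_A\Ps_{AB}+\Ps_{AB}\D_B=-\U_{AB},
\end{equation}
where $\U_{AB}$ collects the terms that do not contain $\Ps_{AB}$. The blocks of $\Ps$ in $\U_{AB}$ belong to strictly smaller intervals of the partial order. For real $s>s^*$, the operator on the left of \eqref{syl} has Perron root $\theta_B^-(s)-\theta_A^+(s)<0$. By induction and Cramer's rule, $\Ps_{AB}$ is analytic along $(s^*,\infty)$ and meromorphic in $w$. By Pringsheim's theorem its series converges for $|z|<1/(s^*+\Lambda)$. This proves (a).

On $\Omega$, Lemma~\ref{le:ser} shows that $\K_A(s^*)+\delta\C_1^{-1}$ majorises $\K_A(s)$. Thus $\sa(\K_A)<-2\rho$ on $\Omega$ if $\delta$ is small. The same holds near $w=0$ by continuity. By Duhamel's formula, $e^{\K y}$ and $e^{\D y}$ are finite sums of convolutions of exponentials of diagonal blocks, with off-diagonal blocks as factors. Now (b) follows from \eqref{res}.
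\end{proof}

By Landau's theorem on transforms of positive measures, $\g(s)$ and $\E(s)$ keep their probabilistic meaning for all real $s>s^*$.

\begin{example}
As in \cite{BOP}, take two phases with rates $1,-1$ and $T_{12}=a>T_{21}=b>0$. Then
\[
\kappa(\theta)=-\tfrac{a+b}2+\sqrt{(\theta-\tfrac{a-b}2)^2+ab},\qquad
\gamma=\tfrac{a-b}2,\qquad s^*=-\tfrac12(\sqrt a-\sqrt b)^2 .
\]
Formula \eqref{B} gives ${\bf B}=(2\sqrt{ab})^{1/2}/b$, the value found there by solving \eqref{ric}.
\end{example}

\section{Approach}\label{sec:app}

The Heaviside principle used in \cite{BOP} requires decay in a sector of half-angle greater than $\pi/2$. This is not available for $x>0$, because $e^{\D(s)x}$ grows as $\Re s\to-\infty$. We invert along vertical lines instead, and control the high frequencies by Plancherel's theorem in the level variable.

Fix a small $r>0$, and then $s_1<s^*$ sufficiently close to $s^*$. Let $\mathcal C$ be the polygonal path through $s_1-\ii r$, $s^*+r-\ii r$, $s^*+r+\ii r$ and $s_1+\ii r$. This path and the half-lines $\{s_1+\ii u:|u|\ge r\}$ lie in $\Omega$. Let $\T^\circ$ be $\T$ with the entries $T_{jk}$, $c_j\ne c_k$, replaced by zero. We choose $s_1$ so that no eigenvalue of $\T^\circ+2\rho\C$ has real part $s_1$.

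\begin{lemma}\label{le:inv}
In the norm $\|\cdot\|_\rho$, with constants independent of $x$ and $t$,
\begin{equation}\label{inv}
\p_t=\frac1{2\pi\ii}\int_{\mathcal C}e^{st}\E(s)\,ds+O(e^{Mx+s_1t}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\p_t^\circ$ and $\g^\circ$ be the contributions to $\p_t$ and $\g$ of the paths whose rate has not changed. Thus $\p_t^\circ=\e_ie^{\T^\circ t}\delta_{x+c_it}$ as long as $x+c_it>0$. Let $\E^\circ$ be its transform.

We first check \eqref{inv} for $\p_t^\circ$ and $\E^\circ$. If $c_i=0$, it is the residue theorem for $\Z$, since $s^*$ is the only possible eigenvalue of $\T_{00}$ with real part at least $s_1$. If $c_i<0$, then $\p_t^\circ$ vanishes after time $x/|c_i|$. If $c_i>0$, the identity $\kappa_A(\theta_A^+(s^*))=s^*$ shows that the block of $\T^\circ$ with rate $c_i$ has $\sa\le s^*-3\rho c_i$. In both of the last two cases, $\|\p_t^\circ\|_{2\rho}=O(e^{Mx+s_2t})$ for some $s_2<s_1$. We can then move $\mathcal C$ onto the line $\Re s=s_1$, and both sides are of the size of the error term.

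Next we show that, uniformly for $s_1\le\Re s\le1$ and large $|u|$, where $u=\Im s$,
\begin{equation}\label{gg}
\g=O(e^{Mx}),\qquad \g-\g^\circ=O(e^{Mx}/|u|).
\end{equation}
Put $\D^\circ=\C_2^{-1}(\T_{22}^\circ-s\I)$. Then $\|e^{\D^\circ y}\|=O(e^{My})$, because $\T^\circ$ commutes with $\C$. The equation $\C_2^{-1}\Y-\Y\C_2^{-1}=\C_2^{-1}(\T_{22}-\T_{22}^\circ)$ can be solved entry by entry. Since $\D=\C_2^{-1}(\T_{22}-s\I)+O(1/|s|)$, we get
\[
(\I+\Y/s)^{-1}\D\,(\I+\Y/s)=\D^\circ+O(1/|s|).
\]
Duhamel's formula gives $e^{\D x}-e^{\D^\circ x}=O(e^{Mx}/|u|)$, with a larger $M$. This is \eqref{gg} for $i\in\cS_2$. For the other phases, $\g^\circ=\zero$ and $\e_i\bPi=O(1/|s|)$.

Now let $s=s_1+\ii u$ and $\zeta=2\rho+\ii\xi$. Put $\V=(s\I-\T-\zeta\C)^{-1}$, $\V^\circ=(s\I-\T^\circ-\zeta\C)^{-1}$, $\T'=\T-\T^\circ$, and
\[
W(u,\xi)=\sum_{c\ne c'}\frac1{(1+|u-c\xi|)(1+|u-c'\xi|)},
\]
where $c,c'$ range over the rates and $0$. The block of $\V^\circ$ with rate $c$ is $O((1+|u-c\xi|)^{-1})$. Hence $\V^\circ\T'\V^\circ=O(W)$, and $W=O(1/|u|)$ uniformly in $\xi$. So there is $u_0$ such that, for $|u|\ge u_0$, the matrix $(\V^\circ\T')^2$ is small and
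\[
\V-\V^\circ=(\I-\V^\circ\T')^{-1}\V^\circ\T'\V^\circ=O(W).
\]
The vector $\g-\g^\circ$ is supported on phases with nonzero rate. By \eqref{gg}, \eqref{dyn} and the analogue of \eqref{dyn} for $\T^\circ$,
\begin{equation}\label{diff}
\hat\E-\hat\E^\circ=(e^{\zeta x}\e_i-\g)(\V-\V^\circ)-(\g-\g^\circ)\V^\circ=O(e^{Mx}W).
\end{equation}

For fixed $\xi$, this expression is $O(u^{-2})$ throughout the strip $s_1\le\Re s\le1$. The function $t\mapsto\hat\p_t(\zeta)-\hat\p_t^\circ(\zeta)$ is right-continuous. It is therefore given by the inversion integral, which may be moved to $\mathcal C$ and the two half-lines. The parts with $r\le|u|\le u_0$ are transforms of measures of norm $O(e^{Mx+s_1t})$. What remains is the transform of a measure ${\bf m}_t$ on $[0,\infty)$, and by \eqref{diff},
\[
|\hat{\bf m}_t(2\rho+\ii\xi)|\le Ce^{Mx+s_1t}\int W\,du\le C'e^{Mx+s_1t}\,\frac{\log(2+|\xi|)}{1+|\xi|}.
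\]
By Plancherel's theorem, $e^{2\rho y}{\bf m}_t(dy)$ has a density of $L^2$ norm $O(e^{Mx+s_1t})$. The Cauchy--Schwarz inequality gives the same bound for $\|{\bf m}_t\|_\rho$.
\end{proof}

\section{Application of the inversion formula}\label{sec:main}

We begin with regular models. Call a flat class \emph{critical} if $\sigma_A=s^*$. For $A\prec B$, with $A$ meeting $\cS_1$ and $B$ meeting $\cS_2$, define
\[
\omega(A,B)=\begin{cases}
0&\text{if }\theta_A^+(s^*)>\theta_B^-(s^*),\\
1&\text{if }\theta_A^+(s^*)=\theta_B^-(s^*)\text{ and }\max(\sigma_A,\sigma_B)=s^*,\\
2&\text{if }\theta_A^+(s^*)=\theta_B^-(s^*)\text{ and }\max(\sigma_A,\sigma_B)<s^*.
\end{cases}
\]
Thus $\theta_A^+(s)-\theta_B^-(s)\asymp w^{\omega(A,B)}$ as $s\downarrow s^*$.

\begin{definition}
A \emph{diagram} is a chain $A_1\prec\dots\prec A_m$ together with a set of arcs $(k,l)$, $k<l$, such that $A_k$ meets $\cS_1$, $A_l$ meets $\cS_2$, and no two arcs cross. Here $(k,l)$ and $(k',l')$ cross if $k<k'<l<l'$. The weight of a diagram is the sum of $\omega(A_k,A_l)$ over its arcs, plus twice the number of critical flat classes in the chain. The \emph{index} $N$ is the largest weight of a diagram.
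\end{definition}

\begin{lemma}\label{le:ind}
In a regular model, $\g(s)\one\asymp w^{-N}$ as $s\downarrow s^*$.
\end{lemma}
\begin{proof}
Say that a nonnegative function has order $n$ if it is $\asymp w^{-n}$, and order $-\infty$ if it vanishes. The order $\ord$ of a matrix is the largest order of its entries. All terms below are nonnegative, so nothing cancels.

\emph{Step 1: a recursion.} The operator in \eqref{syl} is an irreducible Metzler matrix with an irreducible limit at $s^*$. So every entry of minus its inverse has order $\omega(A,B)$, and every entry of $\Ps_{AB}$ has order
\begin{equation}\label{rec}
\ord\Ps_{AB}=\omega(A,B)+\ord\U_{AB}.
\end{equation}
The entries of $\Ps_A$ have order $0$. The diagonal block of $\Z$ for a critical flat class has a simple pole in $s$ with positive residue. The other diagonal blocks are bounded, by \eqref{zero} and regularity. Hence the order of an entry of $\Z$, or of an off-diagonal entry of $\Q$, is twice the largest number of critical flat classes on a walk through $\cS_0$ between the two phases.

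\emph{Step 2: bracketed walks.} Consider a finite walk in the transition graph of $\T$. A \emph{bracket} joins a position with phase in $\cS_1$ to a later position with phase in $\cS_2$. A \emph{bracketing} is a non-crossing set of brackets. Its weight is the sum of $\omega(A,B)$ over the \emph{distinct} pairs $A\prec B$ joined by brackets, plus twice the number of critical flat classes visited. We claim that $\ord\Ps_{AB}$ is the largest weight of a bracketed walk from $A\cap\cS_1$ to $B\cap\cS_2$. This is clear for $A=B$, and we use induction on the interval from $A$ to $B$.

It suffices to consider maximal bracketings, which are related to the non-crossing alternating trees of \cite{GGP}. Number the positions with nonzero rate $0,\dots,n$. The bracket $(0,n)$ is present. Suppose $n>1$. If no other bracket starts at $0$, then by maximality position $1$ is in $\cS_1$, and the other brackets lie in $[1,n]$. Otherwise let $(0,b)$ be the longest other bracket starting at $0$. If $b=n-1$, the other brackets lie in $[0,n-1]$. If $b<n-1$, then $(0,b+1)$ would cross nothing, so position $b+1$ is in $\cS_1$, and the other brackets lie in $[0,b]$ or in $[b+1,n]$. Together with $n=1$, these are the four terms of \eqref{ric}.

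Apply this decomposition. If it gives a term of $\K_A\Ps_{AB}$ or $\Ps_{AB}\D_B$, the part split off lies in a single class and has weight zero, and we repeat with the remaining piece. Eventually we reach a term of $\U_{AB}$. A walk never returns to a class it has left, so disjoint pieces share no flat class and no pair of distinct classes. By induction the weight is at most \eqref{rec}.

Conversely, take a term of largest order in $\U_{AB}$ and optimal walks for its factors. Join them inside their end classes and add the outer bracket. This attains \eqref{rec}, and proves the claim.

\emph{Step 3: the descent from $x$.} We show that $\ord\g\one$ is the largest weight of a bracketed walk from $i$ to $\cS_2$. For $x=0$ this is Step 2. Let $x>0$. For $y>0$ the matrices $e^{\D_By}$ have positive limits. By Duhamel's formula, every entry of the $(B,B')$ block of $e^{\D x}$ therefore has order
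\[
\max_{B=B_0\prec\dots\prec B_k=B'}\ \sum_l\ord\D_{B_{l-1}B_l}.
\]
In a maximal bracketing, each position in $\cS_1$ is covered by a bracket, since otherwise it could be joined to the last position. So the walk splits into outermost brackets and single positions in $\cS_2$. The first piece is a term of $\bPi$, and each later piece is a term of $\Q_{21}\Ps$ or $\Q_{22}$. Steps within one class have weight zero, and the other weights add as in Step 2. The assertion follows from \eqref{res}.

\emph{Step 4: diagrams.} A bracketed walk induces a diagram of the same weight on the classes it visits. Conversely, given a diagram, choose a walk from $i$ to $\cS_2$ through all the $A_k$. In each $A_k$, let it visit first a phase in $\cS_2$ and then a phase in $\cS_1$, when these exist. Joining these positions according to the arcs gives a bracketing of at least the same weight.
\end{proof}

\begin{theorem}\label{th:reg}
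Let the model be stable and regular. Put $k_0=-N$ if $N\ge1$, and $k_0=1$ if $N=0$. Let $\E(s)=\sum_k{\bf R}_kw^k$ be the Laurent expansion of \eqref{res}. Then ${\bf R}_{k_0}$ has nonzero total mass $f_{k_0}$, and
\[
P(\tau>t)\sim\frac{f_{k_0}}{\Gamma(-k_0/2)}\,t^{\alpha}e^{s^*t},\qquad
\alpha=\begin{cases}N/2-1,&N\ge1,\\-3/2,&N=0.\end{cases}
\]
The Yaglom limit is $\bmu={\bf R}_{k_0}/f_{k_0}$. There are signed measures ${\bf m}_k$ such that, for every $n\ge1$,
\[
\Big\|\bmu_t-\bmu-\sum_{k=1}^{n-1}{\bf m}_kt^{-k/2}\Big\|_\rho=O(t^{-n/2}).
\]
If $N=0$, then ${\bf m}_k=\zero$ for odd $k$.
\end{theorem}
\begin{proof}
Deform $\mathcal C$ into two segments from its endpoints towards $s^*$, joined by an arc of radius $1/t$. Lemma~\ref{le:inv} and Hankel's formula give, in $\|\cdot\|_\rho$,
\begin{equation}\label{wat}
e^{-s^*t}\p_t=\sum_{k<n}\frac{{\bf R}_k}{\Gamma(-k/2)}\,t^{-k/2-1}+O(t^{-n/2-1}).
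\end{equation}
The terms with $k=0,2,4,\dots$ vanish.

The first nonzero Laurent coefficient is a limit of nonnegative measures, so it has positive mass. Hence $\E$ and $f$ have poles of the same order, which is $N$ by \eqref{dyn} and Lemma~\ref{le:ind}. For $N\ge1$ it remains only to divide \eqref{wat} by its total mass.

For $N=0$ we must also show that $f_1\ne0$. In this case no flat class is critical and every $\omega(A,B)$ is zero. If all $\sigma_A$ were less than $s^*$, the inequalities in \eqref{sstar} would hold slightly below $s^*$. So some mixed class $A$ has $\sigma_A=s^*$. Since ${\bf B}>\zero$ in \eqref{B}, the duration $\tau'$ of an excursion above the current level, started in $A\cap\cS_1$, satisfies $E(\tau'e^{-s^*\tau'})=\infty$. Such an excursion starts before $\tau$ with positive probability, and then $\tau\ge\tau'$. Thus $\g'(s)\one\to-\infty$ as $s\downarrow s^*$, and $f_1\ne0$.
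\end{proof}

When an exceptional class is present, $e^{\D(s)x}$ has an essential singularity at $s^*$. We then use a saddle point.

\begin{theorem}\label{th:exc}
A stable model with an exceptional class has a Yaglom limit. For some $C>0$ and some rational $p>0$,
\[
\log P(\tau>t)=s^*t+(C+o(1))\,t^{p/(p+1)} .
\]
\end{theorem}
\begin{proof}
Here $i\notin\cS_1$, so $x>0$. Convergent Puiseux series in $\eps$ form an algebraically closed field. By Lemma~\ref{le:cont}, the Jordan decomposition over this field gives $e^{\D x}=\sum_\lambda e^{\lambda x}{\bf P}_\lambda$, where the eigenvalues $\lambda$ and the matrices ${\bf P}_\lambda$ are such series. For small real $\eps>0$, one of the eigenvalues is $d=\sa(\D)=\max_B\theta_B^-$, and $d\to\infty$. Let $q(\eps)=a\eps^{-p}+\cdots$, with $a,p>0$, be the sum of the terms of $xd$ with negative exponent.

\emph{Step 1: a narrow sector.} We use the Dmitriev--Dynkin inequality (see \cite{KS}): every eigenvalue of a Metzler matrix $\Y$ of size at most $n$, where $n\ge3$, satisfies $|\Im\lambda|\tan(\pi/n)\le\sa(\Y)-\Re\lambda$. So if $\lambda-d$ is unbounded, its leading coefficient has strictly negative real part. Then $e^{\lambda x-q}$ is smaller than every power of $|\eps|$ in a sufficiently narrow sector $|\arg\eps|\le\eta$. If $\lambda-d$ is bounded, then $e^{\lambda x-q}$ is a Puiseux series. By \eqref{dyn}, for each real $\zeta\in[-\rho,\rho]$ there is a Puiseux series ${\bf G}_\zeta$ such that, in the sector,
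\[
\hat\E(s,\zeta)=e^{q(\eps)}\big({\bf G}_\zeta(\eps)+O(|\eps|^k)\big)\quad\text{for every }k.
\]

Let $\eps>0$ be real and small, and let the class $B$ attain $d$. The right Perron vector of $\D_B$ can be chosen with nonzero Puiseux entries, so $e^{\D_By}\one\ge\eps^ke^{dy}\one$ for some $k$. The phase reaches $B\cap\cS_2$ within time $1/d$ with probability at least a power of $\eps$, and meanwhile the level falls by $O(1/d)$. Hence $\g\one\ge\eps^{k'}e^{q}$ for some $k'$. Thus ${\bf G}_0\one\ne0$, and $f(s)\sim h\eps^\beta e^{q}$ for some $h>0$ and $\beta$.

Multiplying \eqref{dyn} by $\one$ gives $\hat\E(s,\zeta)(\zeta\C-s\I)\one\le\g\one$. By the choice of $\rho$, this implies $\hat\E(s,\zeta)\one\le Cf(s)$ for real $s$ near $s^*$. So ${\bf G}_\zeta=O(\eps^\beta)$, and throughout the sector
\begin{equation}\label{sect}
\hat\E(s,\zeta)=h\eps^\beta e^{q(\eps)}({\bf L}(\zeta)+o(1)),\qquad {\bf L}(0)\one=1 .
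\end{equation}

\emph{Step 2: outside the sector.} For large $t$, let $\eps_t>0$ be the small solution of $q'(\eps_t)=-t$. Then $\eps_t\sim(ap/t)^{1/(p+1)}$. Move the vertical side of $\mathcal C$ to $\Re\eps=\eps_t$. The horizontal sides contribute $O(e^{(s^*+\eps_t)t})$.

On the vertical side, outside the sector, we have $|\eps|\ge\eps'=\eps_t/\cos\eta$. For exceptional $B$, each entry $m$ of $\M_B$ is rational, and we claim that $|m(s)|\le(1+o(1))\,m(s^*+\eps')$ there. If $m(s^*)$ is finite, this follows from $|m(s)|\le m(s^*)$. Otherwise it follows from the leading term at the pole. The other diagonal blocks of $\D$ are bounded, so majorisation gives
\[
x\sa(\D(s))\le(1+o(1))\,q(\eps')=(\cos^p\eta+o(1))\,q(\eps_t).
\]
Schur's triangular form gives $\|e^{\Y}\|\le C(1+\|\Y\|)^ne^{\sa(\Y)}$ for $n\times n$ matrices. By Lemma~\ref{le:cont}(b), $\|\E(s)\|_\rho=O(e^{(1-\eta')q(\eps_t)})$ on this part of the contour, for some $\eta'>0$.

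\emph{Step 3: the saddle point.} Inside the sector, for $\eps=\eps_t+\ii u$,
\[
t\eps+q(\eps)=t\eps_t+q(\eps_t)-\tfrac12q''(\eps_t)u^2\big(1+O(|u|/\eps_t)\big),
\]
and $\eps_t^2q''(\eps_t)\to\infty$. For small $\eta$, dominated convergence, \eqref{sect} and \eqref{inv} yield
\[
\hat\p_t(\zeta)=\frac{h\eps_t^\beta e^{(s^*+\eps_t)t+q(\eps_t)}}{\sqrt{2\pi q''(\eps_t)}}\,({\bf L}(\zeta)+o(1)).
\]
Taking $\zeta=0$ gives the survival asymptotics. Moreover $\hat\bmu_t(\zeta)\to{\bf L}(\zeta)$ on $[-\rho,\rho]$, which implies weak convergence to a probability measure.
\end{proof}

We now drop the stability assumption and state the main result.

\begin{theorem}\label{th:iff}
An SFM with finitely many phases has a Yaglom limit if and only if one of the following holds:
\begin{itemize}
\item[(i)] every closed class has negative drift;
\item[(ii)] some closed class is flat, and no closed class has positive drift.
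\end{itemize}
\end{theorem}
\begin{proof}
Case (i) is Theorems~\ref{th:reg} and~\ref{th:exc}. Once the phase is in a closed class that is not flat and has drift at most zero, the level reaches zero almost surely. Indeed, at the returns to a fixed phase it is a nontrivial random walk with mean at most zero.

In case (ii), therefore, $P(\tau=\infty)>0$, and on this event the phase enters a flat closed class. The level is then frozen and the phase converges in law. So $\bmu_t$ converges, even in total variation.

If a closed class has positive drift, then with positive probability $\tau=\infty$ and $X(t)\to\infty$. So $\bmu_t$ is not tight.

In the remaining case, $\tau<\infty$ almost surely from every state, and some mixed closed class $A$ has zero drift. Suppose that $\bmu_t$ converges. Choose $L$ such that $P(X(t)\le L\mid\tau>t)\ge\frac12$ for large $t$. By monotonicity in the starting level, there is $u$ such that $\tau\le u$ with probability at least $\frac12$ from every state with level at most $L$. Then $P(\tau>t+u)\le\frac34P(\tau>t)$ for large $t$, so $E\tau<\infty$.

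On the other hand, $\T_A{\bf h}=-\C_A\one$ has a solution, and $X(t)+h_{\varphi(t)}$ is a martingale in $A$. Optional stopping shows that $E\tau=\infty$ from high levels in $A$. These are reached before $\tau$ with positive probability, a contradiction.
\end{proof}

\begin{remark}
Finiteness of $\cS$ cannot be dropped. Let phase $0$ have rate $-1$ and let phases $n\ge1$ have rate $0$, with $T_{0n}=4^{-n}$ and $T_{n0}=2^{-n}$. This chain is irreducible and positive recurrent, and the drift is negative. However, $\tau$ has no exponential moment, so the tightness argument above excludes a Yaglom limit.
\end{remark}

\section{The irreducible model}\label{sec:irr}

In this section $\T$ is irreducible, $\cS_1\ne\varnothing$, and the drift $\bar c=\kappa'(0)$ is negative, as in \cite{BOP}. The model is regular, $N=0$, and
\[
s^*=\min_\theta\kappa(\theta)=\kappa(\gamma),\qquad \gamma>0 .
\]
We use $\theta=\theta^-(s)\in(0,\gamma]$ as a coordinate for $s\in[s^*,0)$. By Lemma~\ref{le:one}, all our matrices are analytic in $\theta$ near $(0,\gamma]$. Let $\bpi(s)$ be the left Perron vector of $\D(s)$ with $\bpi\one=1$. Define $\bnu_s=-s\,\bpi\int_0^\infty e^{-\theta u}(\delta_u*\Th)\,du$, that is,
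\begin{equation}\label{nu}
\bnu_s(dy)=-s\,e^{-\theta y}\Big([\,\zero\ \ \bpi\,]+\bpi\Q_{21}\int_0^ye^{(\K+\theta\I)u}du\;[\,\I\ \ \Ps\,]\Big){\bf J}\,dy .
\end{equation}
Error terms in this section are in total variation.

\begin{lemma}\label{le:rank}
(a) Let $0<\theta_0<\gamma$ and $h(\theta)=v_i/(-s\bpi\bv_2)$. There is $\delta>0$ such that, uniformly in $x$ and in $\theta$ in a complex neighbourhood of $[\theta_0,\gamma]$,
\[
\E=e^{\theta x}\big(h(\theta)\bnu_s+O(e^{-\delta x})\big).
\]
The measure $\bnu_s$ has mass one, and $\hat\bnu_s(\zeta)(s\I-\T-\zeta\C)=s\bpi$ for imaginary $\zeta$.

(b) Both $\bnu_s$ and $\E(s)-f(s)\bnu_s$ are analytic functions of $s$ at $s^*$.
\end{lemma}
\begin{proof}
We have $e^{\D u}=e^{\theta u}\big(\bv_2\bpi/(\bpi\bv_2)+O(e^{-\delta u})\big)$ and $\bPi\bv_2=\bv$. Substituting in \eqref{res}, with $\delta<\Re\theta$, gives the estimate. Dividing \eqref{dyn} by $e^{\theta x}$ and letting $x\to\infty$ gives the transform identity. Setting $\zeta=0$ gives the mass.

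For (b), put ${\bf H}(s)=\diag(-\I,\I)\Q(s)$. By \eqref{ric},
\[
{\bf H}\begin{bmatrix}\Ps\\ \I\end{bmatrix}=\begin{bmatrix}\Ps\\ \I\end{bmatrix}\D,\qquad
[\,\I\ \ {-\Ps}\,]{\bf H}=-\K[\,\I\ \ {-\Ps}\,].
\]
For small $\delta'>0$ and $w$ near $0$, the eigenvalues of ${\bf H}(s)$ with real part less than $\gamma-\delta'$ are thus exactly the non-Perron eigenvalues of $\D$. Their spectral subspace is the graph of $\Ps$ over $\ker\bpi$. This subspace depends only on $s=s^*+w^2$. Hence $\bpi$ is even in $w$, and so are the restrictions of $\Ps,\D,\bPi$ to the $\D$-invariant hyperplane $\ker\bpi$. By \eqref{res}, the odd part of $\g$ is a multiple of $\bpi$.

By \eqref{zero}, $\det(s\I-\T-\zeta\C)$ is a nonzero polynomial in $\zeta$. So (a) shows that $\bnu_s$ is even in $w$, and \eqref{dyn} shows that the odd part of $\E$ is a multiple of $\bnu_s$. Comparing masses, the multiple is the odd part of $f$.
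\end{proof}

\begin{theorem}\label{th:irr}
For every starting state the Yaglom limit is $\bmu=\bnu_{s^*}$. Let $\bnu',\bnu''$ be the derivatives of $\bnu_s$ at $s^*$, and let $\beta(x,i)=f_3/f_1$, where $f=\sum_kf_kw^k$. Then
\[
\bmu_t=\bmu-\frac3{2t}\,\bnu'+\frac1{t^2}\Big(\frac32\beta(x,i)\,\bnu'+\frac{15}8\bnu''\Big)+O(t^{-3}).
\]
Here $\bnu'\ne\zero$, and $\beta(x,i)\sim x^2/(3\kappa''(\gamma))$ as $x\to\infty$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:rank}(b),
\[
{\bf R}_1=f_1\bnu_{s^*},\qquad {\bf R}_3=f_3\bnu_{s^*}+f_1\bnu',\qquad
{\bf R}_5=f_5\bnu_{s^*}+f_3\bnu'+\tfrac12f_1\bnu''.
\]
By \eqref{wat}, $\p_t$ is proportional to ${\bf R}_1-\frac3{2t}{\bf R}_3+\frac{15}{4t^2}{\bf R}_5+O(t^{-3})$. Normalising gives the expansion.

If $\bnu'=\zero$, then differentiating $\hat\bnu_s(\zeta)(s\I-\zeta\C)\one=s$ gives $\hat\bmu(\zeta)\one\equiv1$. This is impossible because $\bmu$ has a density. Finally, Lemma~\ref{le:rank}(a) gives $f_k\sim e^{\gamma x}h(\gamma)\big(-x\sqrt{2/\kappa''(\gamma)}\big)^k/k!$ as $x\to\infty$.
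\end{proof}

\noindent{\bf Example 1} (continued). Here $\K(s^*)=-\gamma$ and $\Ps(s^*)=\sqrt{a/b}$, so for every starting state
\[
\bmu(dy)=\tfrac12(\sqrt a-\sqrt b)^2e^{-(a-b)y/2}\,\big[\,by\quad 1+\sqrt{ab}\,y\,\big]\,dy .
\]
This is the law computed in \cite{BOP} for $x=0$.

\begin{theorem}\label{th:unif}
Fix $0<u<|\bar c|$. For $0\le x\le ut$, let $\theta\in(0,\gamma]$ solve $\kappa'(\theta)=-x/t$. Put $s=\kappa(\theta)$ and $H_x(\theta)=e^{-\theta x}\frac{d}{d\theta}f(\kappa(\theta))$. Uniformly in $x$, as $t\to\infty$,
\begin{equation}\label{unif}
\p_t=\frac{e^{st+\theta x}}{\sqrt{2\pi\kappa''(\theta)t^3}}\Big(H_x(\theta)\,\bnu_s+O\Big(\frac{1+x}t\Big)\Big).
\end{equation}
For $1\le x\le ut$ we have $H_x(\theta)\asymp x$ and $\|\bmu_t-\bnu_s\|=O(1/t)$. Consequently
\[
\|\bmu_t-\bmu\|\le C\Big(\frac1t+\frac{x^2}{t^2}\Big)\qquad\text{for all }x,t\ge1,
\]
and neither term can be improved in order.
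\end{theorem}
\begin{proof}
Write $\vartheta=\theta+\ii\xi$. We first show that, for small $\xi_0>0$ and some $\delta_0>0$,
\begin{equation}\label{sad}
\p_t=-\frac1{2\pi}\int_{-\xi_0}^{\xi_0}e^{t\kappa(\vartheta)}\kappa'(\vartheta)f(\kappa(\vartheta))\,\bnu_{\kappa(\vartheta)}\,d\xi+O(e^{st+\theta x-\delta_0t}).
\end{equation}

\emph{Case I: $x\le\eta t$, with $\eta$ small.} By Lemma~\ref{le:rank}, $\E-f\bnu$ is analytic and $O(e^{Mx})$ near $s^*$. Its integral over $\mathcal C$ can therefore be absorbed in the error of \eqref{inv}. In the variable $\vartheta$, the endpoints of $\mathcal C$ lie in the upper and lower components of $\{\Re\kappa<s^*\}$ near $\gamma$. So do the points $\theta\pm\ii\xi_0$, if $\eta$ is small. Joining them inside these components costs $O(e^{Mx+(s^*-\delta_1)t})$ with $\delta_1>0$. Decreasing $\eta$ gives \eqref{sad}.

\emph{Case II: $\eta t\le x\le ut$.} Now $\theta$ stays in a compact subset of $(0,\gamma)$. Fix a small $r>0$, and let $\Re s'=s$ and $|\Im s'|\ge r$. By Lemma~\ref{le:ser}, $\K(s)$ majorises $\K(s')$. Also, $\D(s')$ has a majorant that lies below $\D(s)$ and differs from it, because $\Q_{21}\Ps$ is a nonconstant series in $z$. Likewise $\T^\circ\le\T$ and $\T^\circ\ne\T$. By strict monotonicity of the Perron root, for small $\delta>0$,
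\[
\|e^{\D(s')y}\|+\|e^{\D^\circ(s')y}\|\le Ce^{(\theta-2\delta)y},\qquad \sa(\T^\circ+(\theta-\delta)\C)<s .
\]
Repeat the proof of Lemma~\ref{le:inv} on the line $\Re s'=s$, with $\Re\zeta=\theta-\delta$. By these bounds, each factor $e^{Mx}$ in that proof becomes $e^{(\theta-\delta)x}$. Together with Lemma~\ref{le:rank}(a), this gives
\[
\p_t=\frac1{2\pi\ii}\int_{s-\ii r}^{s+\ii r}e^{s't}f(s')\bnu_{s'}\,ds'+O(e^{st+(\theta-\delta)x}).
\]
In the variable $\vartheta$, the path is a short arc with a vertical tangent at $\theta$. This point is a nondegenerate saddle of $\kappa(\vartheta)+\vartheta x/t$. So the arc can be straightened with an exponentially small error, which proves \eqref{sad}.

Integrate by parts in \eqref{sad}. Up to an exponentially small error, we obtain
\[
\frac1{2\pi t}\int_{-\xi_0}^{\xi_0}e^{t\kappa(\vartheta)+x\vartheta}\Big(H_x(\vartheta)\bnu_{\kappa(\vartheta)}+e^{-x\vartheta}f(\kappa(\vartheta))\,\kappa'(\vartheta)\,\frac{d\bnu_s}{ds}\Big|_{s=\kappa(\vartheta)}\Big)d\xi .
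\]
By Lemma~\ref{le:rank}, the expression in parentheses is analytic and $O(1+x)$. At $\xi=0$ its second term is $O(x/t)$. Laplace's method gives \eqref{unif}.

The function $H_x(\theta)$ is continuous, and equals $xh(\theta)+O(1)$. It is positive: for $\theta<\gamma$ because $f'$ and $\kappa'$ are negative, and at $\gamma$ because $f_1<0$. So $H_x\asymp x$ for $x\ge1$, and we may normalise \eqref{unif}. Since $\bnu'\ne\zero$, we have $\|\bnu_s-\bmu\|\asymp s-s^*\asymp x^2/t^2$ for small $x/t$. With Theorem~\ref{th:irr}, this gives the last assertions.
\end{proof}

\begin{corollary}\label{co:dom}
Let the starting state have an arbitrary law, and put $a(x)=-x^{-1}\log P(X(0)>x)$. Then $\bmu_t$ converges in total variation if and only if either $a(x)\to\theta\in(0,\gamma)$ or $\liminf a(x)\ge\gamma$, as $x\to\infty$. The limit is $\bnu_{\kappa(\theta)}$, with $\theta=\gamma$ in the second case.
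\end{corollary}
\begin{proof}
Put $R(u)=\min_{0\le\vartheta\le\gamma}(\kappa(\vartheta)+\vartheta u)$ and $u_\theta=-\kappa'(\theta)$. From level $ut$, the probability of surviving until time $t$ is $e^{t(R(u)+o(1))}$. This follows from \eqref{unif} for $0<u<|\bar c|$, and then by monotonicity for larger $u$. Also $R(u)-\theta u\le\kappa(\theta)$, with equality only at $u=u_\theta$. By Fatou's lemma, every initial law satisfies $P(\tau>t)\ge c\,t^{-3/2}e^{s^*t}$ for some $c>0$ and all large $t$.

Suppose that, for some $\theta\in(0,\gamma]$,
\begin{equation}\label{two}
\liminf a(x)\ge\theta,\qquad P(\tau>t)\ge e^{t(\kappa(\theta)-o(1))}.
\end{equation}
Then $P(X(0)/t\in[u,u+\eta],\tau>t)\le e^{t(R(u+\eta)-\theta u+o(1))}$, and large values of $X(0)/t$ are excluded by the tail bound alone. So, conditionally on $\tau>t$, we have $X(0)/t\to u_\theta$ in probability. Integrating \eqref{unif} gives $\bmu_t\to\bnu_{\kappa(\theta)}$. The error from $x<1$ is $O(t^{-5/2}e^{s^*t})$, which is negligible.

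The stated tail condition implies \eqref{two}. For $\theta<\gamma$ use the event $\{X(0)>u_\theta t\}$, and for $\theta=\gamma$ use the bound from Fatou's lemma.

Conversely, let $\bmu_t$ converge. For large fixed $b$, the Markov property shows that $P(\tau>t+b)/P(\tau>t)$ has a limit in $(0,1)$. Hence $t^{-1}\log P(\tau>t)\to\kappa(\theta)$ for some $\theta\in(0,\gamma]$. The event $\{X(0)>ut\}$ gives $\liminf a\ge(R(u)-\kappa(\theta))/u$. Taking $u=u_\theta$, or $u\downarrow0$ if $\theta=\gamma$, proves \eqref{two}. If $\theta<\gamma$, the concentration just proved gives
\[
P(\tau>t)\le2P(X(0)>(u_\theta-\eta)t)\,e^{t(R(u_\theta+\eta)+o(1))}.
\]
Letting $\eta\downarrow0$ yields $\limsup a\le\theta$.
\end{proof}

\section{Examples beyond the irreducible mixed case}\label{sec:ex}

Off-diagonal entries of $\T$ that are not listed are zero.

\begin{example}[dependence on $x$]
Let phases $0,\dots,4$ have rates $0,1,-1,2,-2$, with $T_{01}=T_{03}=1$ and $T_{12}=T_{34}=2$. Start from $(x,0)$. For $t>x$, the survival probabilities from $(x,1)$ and $(x,3)$ are $e^{x-t}$ and $e^{x/2-t}$. Thus $s^*=-1$ and $N=2$, and the Yaglom limit gives phase $2$ the mass $1/(1+e^{-x/2})$.
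\end{example}

\begin{example}[all exponents, and the rate $t^{-1/2}$]
In the first model, phases $1,2,3$ have rates $1,-1,-2$, with $T_{12}=T_{21}=T_{23}=1$ and $T_{13}=3$. For $A=\{1,2\}$ and $B=\{3\}$,
\[
\kappa_A(\theta)=-3+\sqrt{(\theta-1)^2+1},\qquad\kappa_B(\theta)=-2\theta .
\]
From phase $1$ we get $s^*=\sigma_A=-2$ and $\theta_A^+(s^*)=\theta_B^-(s^*)=1$. So $N=1$ and $\alpha=-\frac12$.

In the second model, phases $4,5$ have rates $1,-1$, with $T_{45}=4$. From phase $4$ we get $s^*=-2$, $N=2$ and $\alpha=0$.

Placing $k$ phases with zero rate and exit intensity $2$ in series before either model adds $2k$ to $N$. Together with Example 1, this realises every $N\ge0$.

Finally, start in a phase $0$ with zero rate and $T_{01}=T_{04}=2$. The conditional probability of $\{1,2,3\}$ at time $t$ is of exact order $t^{-1/2}$. So the rate in Theorem~\ref{th:reg} cannot be improved.
\end{example}

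\begin{example}[an exceptional class]\label{ex:exc}
Let phases $1,2$ have rates $-1,0$, with $T_{12}=T_{21}=1$, and start from $(x,1)$. Then $s^*=-1$ and $\D=1/\eps-\eps$, so $q=x/\eps$ and
\[
\log P(\tau>t)=-t+(2+o(1))\sqrt{xt}.
\]
By \eqref{dyn}, ${\bf L}(\zeta)=s^*\e_1(s^*\I-\T-\zeta\C)^{-1}=[\,0\ \ 1\,]$. The Yaglom limit is the point mass at level $0$ in phase $2$. Since $X(t)>0$ on $\{\tau>t\}$, the convergence in Theorem~\ref{th:exc} does not hold in total variation.
\end{example}

\end{document}
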